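# Sharp thresholds for kings and knockout winners in random tournaments

Claude

*Autonomous unpublished manuscript*

## Abstract

Consider a random tournament on $n$ vertices whose edges are oriented independently, each direction having probability at least $p$. Manurangsi and Suksompong conjectured that with high probability every vertex is a 5-king whenever $np\to\infty$. We prove this conjecture and find the optimal asymptotic failure probability.

The thresholds for all vertices to be 2-kings, 3-kings, 4-kings or knockout winners were known only up to constant factors. We determine each of them up to its critical window. For example, the threshold for 3-kings is $np=\log n+\log\log\log n+O(1)$. We also show that if $np\ge(\frac12+\varepsilon)\log_2n$, then with high probability the knockout winners are exactly the vertices with at least $\log_2n$ wins. The constant $\frac12$ is best possible.

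## 1. Introduction

A vertex of a tournament is a *$k$-king* if it reaches every vertex by a directed path of length at most $k$. When $n=2^r$, a vertex is a *knockout winner* if it wins a balanced single-elimination tournament under some bracket. All statements about knockouts assume $n=2^r$. Logarithms are natural unless a base is given, and "whp" means with probability $1-o(1)$.

In a *$p$-model*, also called the generalized random model, the edges are oriented independently and $u\to v$ has probability $p_{uv}\in[p,1-p]$. The *Condorcet model* is the $p$-model on $\{1,\dots,n\}$ with $p_{ij}=p$ for all $i<j$. In that model we call an arc $i\to j$ with $i<j$ an *upset*.

### Previous results

To our knowledge, the best previous bounds for a property to hold whp in every $p$-model are the following.

| Every vertex is a | Previously known |
|---|---|
| 2-king | The threshold has order $p\asymp\sqrt{\log n/n}$ (Saile and Suksompong [7]). |
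| 3-king, or 4-king | $np\ge30\log n$ suffices, and $np\le0.1\log n$ does not (Manurangsi and Suksompong [4]). |
| 5-king | $np\ge50\log\log n$ suffices [4]. |
| 6-king | $np\to\infty$ is necessary and sufficient [4]. |
| knockout winner | $np\ge C\log n$ suffices for a large constant $C$ [4], and $np=o(\log n)$ does not. |

Manurangsi and Suksompong proved that $np\to\infty$ suffices for 5-kings in the Condorcet model, and conjectured this for every $p$-model. Their knockout bound improved results of Vassilevska Williams [8] and of Kim, Suksompong and Vassilevska Williams [1]. They later extended it to seeded brackets, with $C=160$ [5]. For strong connectivity and Hamiltonicity when $np\to\infty$, see [2, 3, 7].

### New results

**Theorem 1.** If $np\to\infty$, then in every $p$-model whp every vertex is a 5-king. If also $p\to0$, then
$$\Pr(\text{some vertex is not a 5-king})\le(2+o(1))(1-p)^n,$$
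and the Condorcet model attains this bound.

For real $\xi$, define $p_*(\xi)$ for each of the following four properties by the equation in its row.

| Every vertex is a | Equation defining $p=p_*(\xi)$ |
|---|---|
| 2-king | $np^2=\log n-\log\log n+\xi$ |
| 3-king | $np=\log n+\log\log\log n+\xi$ |
| 4-king | $np=\frac12\log n-\log\log n+\xi$ |
| knockout winner | $np=r+\sqrt{r(\log r-2\log\log r+\xi)}$, where $r=\log_2n$ |

**Theorem 2.** The following hold for each of these four properties.

(a) If $p\ge p_*(\xi_n)$ with $\xi_n\to+\infty$, then the property holds whp in every $p$-model.

(b) If $p\le p_*(\xi)$ with $\xi$ fixed, then the property fails in the Condorcet model with probability at least $\theta(\xi)-o(1)$. Here $\theta(\xi)>0$, and $\theta(\xi)\to1$ as $\xi\to-\infty$.

Thus the conditions in (a) are necessary and sufficient, both for the Condorcet model and for the class of all $p$-models. In particular, the thresholds for 3-kings and 4-kings differ asymptotically by a factor of two.

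The knockout threshold follows from a description of all the winners, which holds well below that threshold.

**Theorem 3.** Fix $0<\varepsilon<\frac12$ and let $n=2^r$.

(a) If $np\ge(\frac12+\varepsilon)r$, then in every $p$-model whp the knockout winners are exactly the vertices of outdegree at least $r$.

(b) If $np\le(\frac12-\varepsilon)r$, then in the Condorcet model whp some vertex of outdegree at least $r$ is not a knockout winner.

We borrow several ideas from [4]: union bounds weighted by degree (see also [2]), the count of directed cuts in Lemma 5(i), robust dominating sets, and the obstruction for 4-kings, whose parameters we optimize. The proof of Theorem 3(a) follows the absorbing method of Rödl, Ruciński and Szemerédi [6].

## 2. Preliminaries

Throughout, $T$ is the random tournament, $V$ is its vertex set, $n$ is large, and
$$q=1-p,\qquad c=np.$$
We write $N^\pm(u)$ for out- and in-neighbourhoods and $d^\pm(u)$ for their sizes. We put $N^\pm[u]=N^\pm(u)\cup\{u\}$ and $N^\pm[A]=\bigcup_{u\in A}N^\pm[u]$.

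A $p$-model is also a $p'$-model for every $p'\le p$, so we may decrease $p$ when proving a positive result. In Theorem 1 we therefore assume $p\to0$. In Theorem 2(a) we assume $p=p_*(\xi)$, where $\xi\to\infty$ and $\xi\le\log\log\log n$.

**A coupling.** Let $G$ be a random oriented graph in which each pair $\{u,v\}$ independently receives the arc $u\to v$, the arc $v\to u$, or no arc, with probabilities $p$, $p$ and $1-2p$. Independently, generate a tournament $T_0$ with independent edges, in which $u\to v$ has probability $(p_{uv}-p)/(1-2p)$. Let $T$ agree with $G$ where $G$ has an arc, and with $T_0$ elsewhere. Then $T$ has the required law.

In all positive results we condition on $T_0$, and our estimates are uniform in $T_0$. A subscript $0$ refers to $T_0$. We write $s_u$ and $t_u$ for the outdegree and indegree of $u$ in $T_0$. If $c=O(\log n)$, then by Chernoff's bound whp every vertex meets at most $\log^2n$ arcs of $G$.

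**Degrees.** Any $m$ vertices of a tournament have average outdegree at least $(m-1)/2$. Hence, in any tournament,
$$\text{at most $2s+1$ vertices have outdegree at most $s$.}\tag{1}$$
Since the $i$th smallest outdegree is at least $(i-1)/2$, we also have, for $\lambda>0$,
$$\sum_ue^{-\lambda s_u}\le1+\frac2\lambda,\qquad\sum_{u:\,s_u\ge1}\frac1{s_u}=O(\log n).\tag{2}$$
The same statements hold for indegrees.

**Lemma 4.** For all $\lambda,a,b>0$,
$$\sum_{u:\,s_u\ge a}\ \sum_{v:\,t_v\ge b}e^{-\lambda s_ut_v}=O\!\left(\frac1\lambda\log\Big(2+\frac1{\lambda ab}\Big)\right).$$

*Proof.* By (1), at most $3y$ vertices have $0<s_u\le y$. So at most $6\cdot2^ia$ vertices have $2^ia\le s_u<2^{i+1}a$, and similarly for $t_v$. With $y_m=2^m\lambda ab$, the sum is therefore at most
$$\frac{36}\lambda\sum_{m\ge0}(m+1)y_me^{-y_m}.$$
Let $m_0$ be the least $m\ge0$ with $y_m\ge1$. Since $ye^{-y}\le\min(y,1/y)$, we have $y_me^{-y_m}\le2^{1-|m-m_0|}$. The last sum is thus $O(m_0+1)$. ∎

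## 3. Five-kings: proof of Theorem 1

Put $\zeta=q^{n/10}$ and $\rho=(p+q\zeta)/(q+p\zeta)$. Then $c\zeta\to0$ and $\rho\to0$. Uniformly in $u$,
$$\mathbb E\,\zeta^{d^+(u)}=(p+q\zeta)^{s_u}(q+p\zeta)^{n-1-s_u}=(1+o(1))q^n\rho^{s_u}.\tag{3}$$
Since $\Pr(d^+(u)=0)\le\mathbb E\,\zeta^{d^+(u)}$, (1) and (3) show that $T$ has a sink with probability at most $(1+o(1))q^n$. The same holds for a source. It therefore suffices to prove
$$\Pr(\operatorname{diam}T>5,\text{ and $T$ has no source or sink})=o(q^n).\tag{4}$$

Let $\psi^\pm(u)=\mathbb E\big[\zeta^{d^\pm(u)}\mathbf 1\{d^\pm(u)\ge1\}\big]$. If $s_u=0$, then $\Pr(d^+(u)=0)=q^{n-1}$, so $\psi^+(u)=o(q^n)$ by (3). Consequently
$$\sum_u(2s_u+1)\psi^+(u)\le o(q^n)+2q^n\sum_{s\ge1}(2s+1)^2\rho^s=o(q^n).\tag{5}$$
Likewise $\sum_v(2t_v+1)\psi^-(v)=o(q^n)$.

**Step 1: balls of radius three are large.** Let $\Gamma(u)=\{w:\operatorname{dist}(u,w)\le3\}$ and $H=\{w:s_w\ge n/5\}$. By (1), $|H|\ge n/2$. By Chernoff's bound, every vertex of $H$ has outdegree at least $n/10$ in $T$, except with probability $e^{-\Omega(n)}=o(q^n)$.

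If this holds and $|\Gamma(u)|<n/10$, then $N^+[u]$ is disjoint from $H$ and no arc goes from $N^+(u)$ to $H$. Given the edges at $u$, this last event has probability at most $q^{|H|d^+(u)}\le\zeta^{d^+(u)}$. By (5), except with probability $o(q^n)$, every vertex $u$ that is not a sink has $|\Gamma(u)|\ge n/10$.

**Step 2: two more steps suffice.** Fix $u\ne v$. Expose the edges at $v$, put $Y=N^-[v]$, and then expose $T-Y$.

If $\operatorname{dist}(u,v)>5$, then $\Gamma(u)$ avoids $Y$. It therefore equals the ball $\Gamma'$ of radius three around $u$ in $T-Y$, which is already determined. Moreover, no arc goes from $\Gamma'$ to $N^-(v)$, and the edges between these two sets have not been exposed. Hence
$$\Pr\big(\operatorname{dist}(u,v)>5,\ |\Gamma(u)|\ge n/10,\ d^-(v)\ge1\big)\le\psi^-(v).$$
Sum this over the pairs with $s_u\le t_v$. By (1), the total is at most $\sum_v(2t_v+1)\psi^-(v)=o(q^n)$.

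The pairs with $s_u>t_v$ are handled by applying both steps with all arcs reversed. This proves (4).

In the Condorcet model, vertex $1$ is a sink or vertex $n$ is a source with probability $2q^{n-1}-q^{2n-3}=(2+o(1))q^n$. So the bound is attained. ∎

## 4. Theorem 2(a) for kings

### 4.1 Two-kings

Given $T_0$, the path $u\to w\to v$ is present with probability at least
$$p^2+p(1-2p)\big(\mathbf 1\{w\in N_0^+(u)\}+\mathbf 1\{w\in N_0^-(v)\}\big),$$
independently for different $w$. Hence
$$\Pr(\operatorname{dist}(u,v)>2)\le\exp\big(1-np^2-p(s_u+t_v)/2\big).$$
By (2), the sum over all pairs is $O(p^{-2}e^{-np^2})=O(e^{-\xi})=o(1)$. ∎

### 4.2 Cuts and paths of length three

Write $B\Rightarrow A$ if the sets $A,B$ are disjoint and every vertex of $B$ beats every vertex of $A$. Either set may be empty. This is equivalent to $B\cap N^+[A]=\emptyset$, and also to $A\cap N^-[B]=\emptyset$.

**Lemma 5.** A tournament on $m$ vertices has

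(i) at most $m+1$ vertex partitions $(A,B)$ with $B\Rightarrow A$;

(ii) at most $6m$ vertex partitions $(A,\{w\},B)$ with $B\Rightarrow A$ and $w\in N^+[A]\cap N^-[B]$.

*Proof.* Fix $k=|A|$. In (i), $A$ must be the set of vertices of outdegree less than $k$.

In (ii), the vertices of $A$ have outdegree at most $k$. Equality requires beating all the rest of $A$, so it holds at most once. Similarly, the vertices of $B$ have outdegree at least $k$, with equality at most once. Thus, if such a partition exists, the set $E$ of vertices of outdegree exactly $k$ has size at most three.

If $d^+(w)\ge k$, then $A$ consists of all vertices of outdegree less than $k$ and a subset of $E$ of prescribed size. There are at most three choices for $A$, and each determines $w$ because $N^+[A]=A\cup\{w\}$. If $d^+(w)<k$, then $B$ consists of all vertices of outdegree greater than $k$ and a subset of $E$ of prescribed size, and $B$ determines $w$. So there are at most six partitions for each $k\in\{0,\dots,m-1\}$. ∎

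For $A,B\subseteq V$, put $\mu(A)=p^{|A|}q^{n-|A|}$ and $\kappa(A,B)=|N^+[A]\cap N^-[B]|$. In any tournament on $V$, applying Lemma 5 to every induced subtournament gives
$$\sum_{B\Rightarrow A}\mu(A)\mu(B)\le\sum_m\binom nm(m+1)p^mq^{2n-m}=(c+1)q^n,\tag{6}$$
$$\sum_{B\Rightarrow A}\mu(A)\mu(B)\kappa(A,B)\le\sum_m\binom nm6m\,p^{m-1}q^{2n-m+1}\le6nq^n.\tag{7}$$

For the rest of Section 4 we have $c=\Theta(\log n)$. Split the neighbourhoods in $T$ as
$$N^+(u)=A_u\sqcup S_u,\qquad N^-(v)=B_v\sqcup R_v,$$
where $A_u$ and $B_v$ are the corresponding neighbourhoods in $G$. Thus $S_u\subseteq N_0^+(u)$ and $R_v\subseteq N_0^-(v)$. Whp all $u,v$ satisfy
$$|S_u|\ge s_u/2,\qquad|R_v|\ge t_v/2,\tag{8}$$
because the failure probability is at most $2\sum_{s\ge1}(2s+1)2^s(2p)^{s/2}=o(1)$.

Fix $u\ne v$. Let $\mathcal C_{uv}$ be the event that $A_u,B_v\subseteq V\setminus\{u,v\}$ and $B_v\Rightarrow A_u$ in $T$. For $A,B\subseteq V\setminus\{u,v\}$,
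$$\Pr(A_u=A,\ B_v=B)=q^{-3}\mu(A)\mu(B)\le2\mu(A)\mu(B),\tag{9}$$
and this event is independent of the pairs inside $A\cup B$. Hence (6) gives
$$\Pr(\mathcal C_{uv})\le2(c+1)q^n.\tag{10}$$

Suppose $\operatorname{dist}(u,v)>3$. Then $A_u,S_u,B_v,R_v$ are disjoint subsets of $V\setminus\{u,v\}$, the event $\mathcal C_{uv}$ holds, and $G$ has no arc from $S_u$ to $R_v$. Once the pairs meeting $\{u,v\}$ are exposed, the last two conditions concern disjoint sets of unexposed pairs. So if $\mathcal F$ is any event that is determined by the pairs meeting $\{u,v\}$ and implies (8) for $u,v$, then
$$\Pr(\mathcal F,\ \operatorname{dist}(u,v)>3)\le e^{-ps_ut_v/4}\Pr(\mathcal F\cap\mathcal C_{uv}).\tag{11}$$

### 4.3 Three-kings

Here $c=\log n+\log\log\log n+\xi$. Define
$$f(A)=q^{|N_0^+[A]|-n},\qquad g(B)=q^{|N_0^-[B]|-n}.$$
The total $\mu$-weight of the sets $B$ with $B\Rightarrow_0A$ is $q^nf(A)$. Since $\Pr(A_u=A)\le\mu(A)/q$, (6) gives $\mathbb Ef(A_u)\le2c$.

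Also, $\Pr(w\notin N_0^+[A_u])\le e^{-pt_w}$ for every $w$. By (2),
$$\mathbb E\log f(A_u)\le2p\sum_we^{-pt_w}\le5.$$
Since $f\ge1$, Markov's inequality applies to both expectations. Together with (2), it shows that whp every $u$ satisfies
$$f(A_u)\le c^3s_u\ \text{ if }s_u\ge1,\qquad f(A_u)\le\log c\ \text{ if }s_u=0.\tag{12}$$
For the second bound we used that at most one vertex has $s_u=0$. The analogous bounds hold for $g(B_v)$ and $t_v$.

Let $\mathcal F_{uv}$ be the event that $u,v$ satisfy (8), $u$ satisfies (12), and $v$ satisfies its analogue. Whp all these events hold. By (11), it suffices to prove
$$\sum_{u\ne v}e^{-ps_ut_v/4}\Pr(\mathcal F_{uv}\cap\mathcal C_{uv})=o(1).\tag{13}$$

First consider the outcomes in which $G$ has an arc inside $A_u\cup B_v$. A fixed $m$-set contains an arc of $G$ with probability at most $m^2p$, and it always has at most $m+1$ partitions with $B\Rightarrow A$ in $T$. By (9), these outcomes contribute at most
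$$2\sum_m\binom nmp^mq^{2n-m}(m+1)m^2p=O(c^3pq^n)$$
to $\Pr(\mathcal C_{uv})$. At most $2n$ pairs have $s_ut_v=0$, so Lemma 4 with $a=b=1$ gives $\sum_{u,v}e^{-ps_ut_v/4}=O(n)$. The contribution to (13) is thus $O(c^4q^n)=o(1)$.

In all remaining outcomes we have $B_v\Rightarrow_0A_u$. By (9) and (12), each pair with $s_u=0$ contributes at most $2q^n\log c$, and the same holds when $t_v=0$. These pairs contribute $O(nq^n\log c)$ in total.

The pairs with $s_u,t_v\ge1$ contribute at most
$$2\sum_{B\Rightarrow_0A}\mu(A)\mu(B)\sum_{u:\,s_u\ge f(A)/c^3}\ \sum_{v:\,t_v\ge g(B)/c^3}e^{-ps_ut_v/4}.\tag{14}$$
Let $\kappa=\kappa(A,B)$, computed in $T_0$. Since $|N_0^+[A]|+|N_0^-[B]|\le n+\kappa$ and $q^{-n}\ge n$,
$$f(A)g(B)\ge q^{\kappa-n}\ge ne^{-2p\kappa}.$$
By Lemma 4, the inner double sum in (14) is therefore $O(p^{-1}\log c+\kappa)$. By (6) and (7), the whole of (14) is $O(nq^n\log c)$.

Finally, $nq^n\log c=O(e^{-\xi})=o(1)$. This proves (13). ∎

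### 4.4 Four-kings

Here $c=\frac12\log n-\log\log n+\xi$. Put $\lambda=np^2/10$ and $a=\lambda^{-1/2}$. Then $a=\Theta(\sqrt n/\log n)$ and $ae^{-c}=O(e^{-\xi})$.

Call $u$ *out-stuck* if $A_u$ contains no $w$ with $s_w\ge n/\log n$. Call $v$ *in-stuck* if $B_v$ contains no $w$ with $t_w\ge n/\log n$. By (1), each event has probability $O(e^{-c})$. For $u\ne v$, both occur with probability $O(e^{-2c})$, as one sees by ignoring the pair $\{u,v\}$.

Whp (8) holds, as do the following statements.

1. If $s_ut_v\ge30n$, then $\operatorname{dist}(u,v)\le3$. For such a pair, the right side of (11) is at most $n^{-3}$.
2. If $s_u,t_v\le30\log n$, then $\operatorname{dist}(u,v)\le3$. There are $O(\log^2n)$ such pairs, and (10) applies to each.
3. Every out-stuck $u$ has $s_u\ge a$, and every in-stuck $v$ has $t_v\ge a$. By (1), this fails with probability $O(ae^{-c})$.

Suppose that these statements hold and $\operatorname{dist}(u,v)>4$. By statement 2 and symmetry, we may assume $t_v>30\log n$. By statement 1, every $w$ with $s_w\ge n/\log n$ reaches $v$ within three steps, so $u$ is out-stuck. Hence $s_u\ge a>30\log n$. The same reasoning now shows that $v$ is in-stuck and $t_v\ge a$. Using statement 1 again,
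$$a\le s_u,t_v\le30n/a=o(1/p).\tag{15}$$

Fix a pair satisfying (15), and expose the pairs meeting $\{u,v\}$. We need only consider outcomes in which $u$ is out-stuck, $v$ is in-stuck, (8) holds for $u,v$, and $S_u,R_v$ are disjoint subsets of $V\setminus\{u,v\}$.

At least $n/2$ vertices $w$ lie outside $S_u\cup R_v\cup\{u,v\}$. Independently for each such $w$, the graph $G$ has both an arc from $S_u$ to $w$ and an arc from $w$ to $R_v$ with probability
$$(1-q^{|S_u|})(1-q^{|R_v|})\ge p^2s_ut_v/5.$$
Any such $w$ gives a path of length four from $u$ to $v$. By Lemma 4, the remaining failure probability is at most
$$O(e^{-2c})\sum_{s_u,t_v\ge a}e^{-\lambda s_ut_v}=O(a^2e^{-2c})=o(1).\qquad∎$$

## 5. Theorem 2(b) for kings

We work in the Condorcet model with $0<p\le p_*(\xi)$ and $\xi$ fixed; the case $p=0$ is trivial. In each subsection, $L$ and $H$ are the lowest and highest $m$ vertices, for a suitable $m$. Put $\eta=\min(\frac12,e^{\xi/2})$. As $\xi\to-\infty$, we have $\eta\to0$ and $\eta e^{-\xi}\to\infty$.

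### 5.1 Two-kings

Take $m=\lfloor\sqrt{n/\log n}\rfloor$, so that $pm\le1$. Let $X$ count the pairs $(u,v)\in L\times H$ with $\operatorname{dist}(u,v)>2$. A given pair is counted with probability
$$\pi_{uv}=q\prod_{w\ne u,v}(1-p_{uw}p_{wv}).$$
Every factor is at least $q$, and the factors with $w\notin L\cup H$ equal $1-p^2$. Thus
$$\mathbb EX\ge(e^{-2}-o(1))m^2e^{-np^2}\ge e^{-2-\xi}-o(1).$$

Two disjoint pairs are both counted with probability at most $q^{-6}\pi_{uv}\pi_{u'v'}$, as one sees by considering only intermediate vertices outside the two pairs. Two distinct pairs that share a vertex are both counted with probability at most
$$(1-2p^2+p^3)^{n-2m}=O(e^{-2np^2}),$$
and there are at most $2m^3$ such choices. Hence $\mathbb EX^2\le\mathbb EX+(1+o(1))(\mathbb EX)^2$, and
$$\Pr(X>0)\ge\frac{(\mathbb EX)^2}{\mathbb EX^2}\ge\frac1{1+e^{2+\xi}}-o(1).\qquad∎$$

### 5.2 Three-kings

Take $m=\lceil n^{2/3}\rceil$, and let $I$ be the set of the $N=n-2m$ middle vertices. For $u\in L$, let $\alpha_u$ be the largest $k\le N$ such that $u$ beats none of the highest $k$ vertices of $I$. For $v\in H$, let $\beta_v$ be the largest $k\le N$ such that none of the lowest $k$ vertices of $I$ beats $v$.

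These variables are independent. Each is distributed as $\min(N,\lfloor E/\rho\rfloor)$, where $E$ is a standard exponential variable and $\rho=-\log q$. We have $\rho(N+2)\le c$. So $\alpha_u+\beta_v\ge N$ whenever the two corresponding exponentials sum to at least $c$.

Define $K$ by $2^K\le\eta n/\log n<2^{K+1}$. For each integer $i\in[K/3,2K/3]$, put
$$L_i=\{u:2^{i-1}<u\le2^i\}\subseteq L,\qquad H_i=\{v:2^{K-i-1}<n+1-v\le2^{K-i}\}\subseteq H.$$
Let $u_i$ be the first maximizer of $\alpha$ in $L_i$, and let $v_i$ be the first maximizer of $\beta$ in $H_i$. Put $X_i=N^+(u_i)\cap I$ and $Y_i=N^-(v_i)\cap I$. Call $i$ *successful* if $\alpha_{u_i}+\beta_{v_i}\ge N$. In that case $X_i$ lies entirely below $Y_i$. Different indices are successful independently.

The maximum of $k$ independent standard exponentials, minus $\log k$, has distribution function $(1-e^{-y}/k)_+^k\le\exp(-e^{-y})$. It therefore stochastically dominates a Gumbel variable, whose density is at least $e^{-1-y}$ for $y\ge0$. Moreover,
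$$c-\log(|L_i||H_i|)\le\tau:=\log\log n+\log\log\log n+\xi+\log(8/\eta).$$
So each $i$ is successful with probability at least
$$e^{-2}(1+\tau)e^{-\tau}=(1+o(1))\frac{\eta e^{-\xi}}{8e^2\log n}.$$
There are $(1+o(1))\log n/(3\log2)$ indices, and $24e^2\log2<125$. Hence some index is successful with probability at least $1-\exp(-\eta e^{-\xi}/125)$.

Whp all the sets $X_i,Y_i$ have size at most $\log^2n$. We claim that whp, for every $i$, there is no upset of any of the following kinds:

- from $X_i$ to $H$;
- from $L$ to $Y_i$;
- from $X_i$ to $Y_i$;
- inside $L\cup H$ and incident with $u_i$ or $v_i$.

Indeed, $u_i$ and $X_i$ depend only on the edges between $L$ and $I$, while $v_i$ and $Y_i$ depend only on those between $I$ and $H$. Each item therefore concerns $O(m\log^2n)$ pairs that were selected independently of their orientations. The total failure probability is $O(Kpm\log^2n)=o(1)$.

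Now take the first successful index $i$, if there is one. There are at most $2^K$ pairs between $[1,u_i]$ and $[v_i,n]$, and their orientations are independent of this choice. With conditional probability at least $1-p2^K\ge1-\eta-o(1)$, none of them is an upset.

If all these events occur, then
$$N^-[v_i]\subseteq Y_i\cup[v_i,n],\qquad N^+[u_i]\subseteq[1,u_i]\cup X_i,\qquad Y_i\cup[v_i,n]\Rightarrow[1,u_i]\cup X_i.$$
So $\operatorname{dist}(u_i,v_i)>3$. We may take $\theta(\xi)=(1-\eta)\big(1-\exp(-\eta e^{-\xi}/125)\big)$. ∎

### 5.3 Four-kings

Take $m=\lceil\eta\sqrt n/\log n\rceil$, and consider three events:

- some $u\in L$ wins no upset;
- some $v\in H$ loses no upset;
- no path consisting of one or two upsets goes from $L$ to $H$.

Each of the first two has probability at least $1-\exp(-mq^n)\ge1-\exp(-\eta e^{-\xi})-o(1)$. The third fails with probability at most $m^2(p+np^2)\le\eta^2$. All three are decreasing events in the set of upsets. By Harris's inequality (decreasing events of independent variables are positively correlated), they occur together with probability at least
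$$(1-\eta^2)\big(1-\exp(-\eta e^{-\xi})\big)^2-o(1).$$
In that case $N^+[u]\subseteq L$, $N^-[v]\subseteq H$, and no path of length at most two goes from $L$ to $H$. So $\operatorname{dist}(u,v)>4$. ∎

## 6. Knockout winners: proof of Theorem 3

We use the standard description of brackets by binomial arborescences [8], which we simply call *trees*. A tree of rank $0$ is a single vertex. A tree of rank $j+1$ consists of two disjoint trees of rank $j$ and the arc between their roots, whose tail is the new root. Equivalently, the root of a tree of rank $j$ has $j$ children, which are roots of trees of ranks $0,\dots,j-1$.

Any $2^j$ vertices of a tournament span a tree of rank $j$. A vertex is a knockout winner exactly when it is the root of a spanning tree. In particular, a winner has outdegree at least $r$.

Say that $y$ *controls* a set $X\not\ni y$ if $X$ can be partitioned into trees whose roots are beaten by $y$. We use the following fact repeatedly:
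$$\text{if $y$ controls $X$ and $|X|=2^j-1$, then $X\cup\{y\}$ spans a tree with root $y$.}\tag{16}$$
To see this, merge trees of equal rank in $X$ until all ranks are distinct. The ranks are then $0,\dots,j-1$, and $y$ still beats every root.

For part (a) we may assume $c=(\frac12+\varepsilon)r$. Put $\delta=\varepsilon/6$ and $h=\lceil r/2\rceil$. Call a vertex $w$ *strong* if $s_w\ge\delta n$, and *low* if $s_w<r^7$. Let $F_0$ be the union of the sets $N_0^+[w]$ over all low $w$. By (1), $|F_0|=O(r^{14})$.

We first embed the top three levels of the desired tree. We then reserve a set that can absorb any small remainder, and build the rest of the tree greedily.

### 6.1 Random ingredients

Whp every vertex meets at most $r^2$ arcs of $G$. Also, whp
$$\text{$T$ has an arc from $X$ to $Y$ for all disjoint $X,Y$ with $|X|,|Y|\ge n/\sqrt r$.}\tag{17}$$
Indeed, with $k=\lceil n/\sqrt r\rceil$, the failure probability is at most
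$$\binom nk^2q^{k^2}\le\exp\big(k(2\log(e\sqrt r)-\sqrt r/2)\big)=o(1).$$

By (1), we can fix two vertices outside $F_0$ whose outdegree and indegree in $T_0$ are both at least $n/5$. Call them *hubs*. Let $M$ be the power of two in $[nr^{-1/4},2nr^{-1/4})$. For each hub $z$ separately, make the following choices, which depend only on $T_0$.

- Choose $Q\subseteq N_0^+(z)\setminus F_0$ with $|Q|=\lceil0.99M\rceil$.
- Let $P$ be the set of vertices other than $z$ that beat at least $M/5$ vertices of $Q$ in $T_0$. By (1), $|P\cap Q|\ge M/2$.
- Choose $D\subseteq P$ with $|D|\le r^5$ such that every vertex of $P\setminus D$ is beaten in $T_0$ by at least $r^4$ vertices of $D$.

To obtain $D$, note that a tournament on fewer than $2^r$ vertices has a dominating set of size at most $r$: repeatedly select a vertex of maximum outdegree and delete it together with its out-neighbours. Remove such a dominating set from $T_0[P]$ a total of $r^4$ times, and let $D$ be the union of the removed sets.

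For each $d\in D$ in turn, choose two previously unchosen $G$-in-neighbours of $d$ in $(P\cap Q)\setminus D$. Call them the *guards* of $d$. At each step the number of available choices is binomial with mean $\Omega(r^{3/4})$, so whp all steps succeed. These choices do not depend on the pairs at $z$. Hence $z$ beats all the chosen guards in $T$, except with probability at most $2r^5p=o(1)$.

Let $C$ consist of both hubs and all the guards chosen for them. Then $|C|=O(r^5)$ and $C\cap F_0=\emptyset$. The expected number of directed walks in $G$ of length one, two or three from $F_0$ to a hub or to either set $D$ is $r^{O(1)}/n$. So whp
$$\text{no directed walk in $G$ of length at most two goes from $F_0$ to $C$.}\tag{18}$$

### 6.2 The top of the tree

A *skeleton* for $x$ is a copy in $T$ of a top part of the tree of rank $r$, with root $x$ and depth at most three, in which each vertex has either all of its children or none. Each vertex inherits the rank of its position in the full tree. A childless vertex of positive rank is *open*.

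**Lemma 6.** Whp every $x$ with $d^+(x)\ge r$ has a skeleton such that all open vertices are strong, some open vertex has rank at least $r-2$, and no vertex other than $x$ lies in $C$.

*Proof.* Fix $x$ and expose the pairs at $x$. Let $S\subseteq N^+(x)$ be a set of size at most $r^8$ determined by those pairs. For each $w\in S$ in turn, try to choose a *team* of $h$ strong $G$-out-neighbours of $w$, avoiding $S\cup\{x\}$ and all earlier teams.

Each attempt uses new pairs. By (1), the number of available vertices is binomial with mean at least
$$(1-3\delta)c\ge(1+\varepsilon)r/2.$$
So each attempt fails with conditional probability at most $n^{-\gamma}$, for some $\gamma=\gamma(\varepsilon)>0$. The same bound applies to the probability that $x$ has fewer than $h$ strong out-neighbours.

*Suppose $x$ is low.* Take $S=N^+(x)$, which has size at most $r^7+r^2$. There are only $r^{O(1)}$ low vertices and attempts in total. Hence whp, for every low $x$, all attempts succeed and $x$ has $h$ strong out-neighbours.

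If $d^+(x)\ge r$, use these $h$ vertices as the children of $x$ of highest rank, and leave them open. Use any $r-h$ other out-neighbours as the remaining children. These have rank less than $h$, so each can take all its children from its team. By (18), this skeleton avoids $C$.

*Suppose $x$ is not low.* Take $|S|=r^6$. The probability that at least $r$ attempts fail is at most $(r^6n^{-\gamma})^r=o(1/n)$, so whp this happens for no $x$.

Delete from $S$ each vertex that has no team, lies in $C$, or has a team meeting $C$. The remaining set $S'$ has size at least $r^6/2$. By (1), there are $r$ vertices of $S'$ that each beat at least $r^2$ vertices of $S'$. Use them as the children of $x$.

A child of rank $j$ takes its $\min(j,h)$ children of highest rank from its team, and these receive no children. It takes its other children from its unused out-neighbours in $S'$. This is possible because fewer than $r^2$ vertices of $S'$ are used in total. These other children have rank less than $h$, so they take all their children from their own teams.

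In both cases the open vertices are strong, and one of them has rank at least $r-2$. ∎

From now on we assume all the whp events above, and the argument is deterministic. Fix $x$ with $d^+(x)\ge r$, and let $F$ be the vertex set of its skeleton. Then $|F|\le r^3$.

Let $y_1,\dots,y_m$ be the open vertices, with ranks $j_1,\dots,j_m$, where $j_1\ge r-2$. Define their *demands* by $n_i=2^{j_i}-1$. The demands sum to $n-|F|$. By (16), it suffices to partition $V\setminus F$ into sets of sizes $n_1,\dots,n_m$ controlled by $y_1,\dots,y_m$ respectively.

### 6.3 An absorbing set

**Lemma 7.** There are an integer $\ell=(0.01+o(1))M$ and a set $W\subseteq V\setminus F$ of size $4M-\ell$ such that $y_1$ controls $W\cup J$ for every $\ell$-set $J\subseteq V\setminus(F\cup W)$.

*Proof.* Take a hub $z\ne x$, with its sets $Q,P,D$. Then $z\notin F$. Put
$$Q'=(Q\cap N^+(z))\setminus F,\qquad W_0=\{z\}\cup Q'\cup(D\setminus F),\qquad\ell=M-|W_0|.$$
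Let $J$ be an $\ell$-set disjoint from $F\cup W_0$. We first show that $W_0\cup J$ spans a tree with root $z$.

For each $d\in D\setminus F$, select a guard $g_d\ne x$. It lies in $Q'$. Call the vertices of $Q'\setminus D$ other than the selected guards *fillers*. All but $o(M)$ vertices of $Q$ are fillers.

Each $v\in J\cap P$ lies outside $D$. Since $r^4>r^3+r^2$, it is beaten in $T$ by some $d\in D\setminus F$. Assign $v$ to one such $d$.

Suppose that $k_d\ge0$ vertices are assigned to $d\in D\setminus F$, and let $m_d$ be the least power of two that is at least $k_d+1$. Add fillers beaten by $d$ to obtain a tree of size $m_d$ with root $d$ that contains the assigned vertices. Then add $g_d$ and $m_d-1$ fillers beaten by $g_d$. By (16), we obtain a tree with root $g_d$ and size $2m_d\le4(k_d+1)$.

Each $v\in J\setminus P$ is beaten by more than $M/2$ fillers. Pair it with one of them.

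These steps use at most $4(|J|+|D|)<M/10$ fillers. Each $d$ and each $g_d$ beats at least $M/5-o(M)$ fillers, so all the choices can be made disjointly. Regard the unused fillers as trees of rank $0$. We have partitioned $(W_0\cup J)\setminus\{z\}$ into trees with roots in $Q'\subseteq N^+(z)$. By (16), $W_0\cup J$ spans a tree of size $M$ with root $z$.

It remains to connect $y_1$ to $z$, in a way that does not depend on $J$. Both $N^+(y_1)$ and $N^-(z)$ have size $\Omega(n)$, and by (1) only $o(n)$ vertices have outdegree below $10M$. So (17), applied to disjoint subsets of these neighbourhoods, gives a path
$$y_1\to w_1\to w_2\to z,$$
where $w_1,w_2\notin F\cup W_0$ both have outdegree at least $10M$. Choose $2M-1$ out-neighbours of $w_1$ and $M-1$ out-neighbours of $w_2$, all distinct and outside $F\cup W_0\cup\{w_1,w_2\}$. Let $W$ consist of these vertices, $w_1$, $w_2$ and $W_0$.

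For any $J$ as in the statement, two applications of (16) give a tree of size $2M$ with root $w_2$, and then a tree on $W\cup J$ with root $w_1$. Thus $y_1$ controls $W\cup J$. ∎

### 6.4 Completing the tree

Decrease $n_1$ by $4M$, and put $U=V\setminus(F\cup W)$. Then $|U|=\sum_in_i+\ell$. It suffices to find disjoint sets $X_i\subseteq U$ of sizes $n_i$ such that $y_i$ controls $X_i$. Lemma 7 then lets us add $W$ and the $\ell$ unused vertices to $X_1$.

Each $y_i$ has at least $\delta n/2$ out-neighbours in $U$. A skeleton has at most $1+(k-1)+\binom{k-1}2\le k^2$ vertices of rank $r-k$. Fix a constant $k_0\ge3$ with $\sum_{k\ge k_0}k^22^{-k}\le\delta/4$. The open vertices of rank at most $r-k_0$ then have total demand at most $\delta n/4$. Meet their demands greedily with out-neighbours.

There remain $O(1)$ open vertices, each with demand $\Omega(n)$. For a sufficiently small constant $\sigma>0$, we can give each of them its own set of $\lceil\sigma n\rceil\le n_i$ unused out-neighbours in $U$. Regard each such set as a forest of trees of rank $0$. Fix a constant $K$ with $2^K\sigma\ge4$.

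We grow these forests one at a time, keeping their roots fixed and their ranks at most $K$. In the forest of $y_i$, mark $2^K$ singletons that will not grow. Suppose that this forest has fewer than $n_i$ vertices. At most $n/2^K\le\sigma n/4$ of its trees have rank $K$. So for some $j<K$, at least $\sigma n/(2K)$ of its unmarked trees have rank $j$.

At least $\ell$ vertices of $U$ are unused. Form $\lfloor\ell/2^j\rfloor\ge n/\sqrt r$ disjoint trees of rank $j$ from them. By (17), the root of some unmarked tree of rank $j$ in the forest beats the root of one of these new trees. Merge the two trees. This increases the size of the forest by $2^j<2^K$.

Repeat until the forest has at least $n_i$ vertices, and then delete marked singletons until it has exactly $n_i$. Its vertex set $X_i$ is controlled by $y_i$. This proves Theorem 3(a). ∎

### 6.5 Proof of Theorem 3(b)

Let $L=\{1,\dots,r+1\}$. Whp there is no upset inside $L$. By Chernoff's bound, whp each vertex of $L$ wins at most $(1-\varepsilon)r/2$ upsets. Vertex $r+1$ then has outdegree at least $r$.

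Suppose it is the root of a spanning tree. At least $(1+\varepsilon)r/2$ of its children lie in $L$. Their ranks are distinct, so at least $\varepsilon r/2-1$ of them have rank at least $r/2$. Each of those has at least $\varepsilon r/2$ children in $L$. This gives $r+1\ge(\varepsilon r/2-1)\varepsilon r/2$, which is false for large $r$. ∎

## 7. Theorem 2 for knockout winners

Every winner has outdegree at least $r$, and Theorem 3(a) gives the converse whp in the range of Theorem 2(a). It therefore remains to determine when the minimum outdegree is at least $r$.

Let $p=p_*(\xi)$, where $|\xi|\le\log\log r$. Write $c=r+a$, and put $b=r/a\sim\sqrt{r/\log r}$ and $\pi_k=e^{-c}c^k/k!$. Uniformly for $0\le k\le r$ and $N=n-O(r^2)$,
$$\Pr(\operatorname{Bin}(N,p)=k)=(1+o(1))\pi_k.$$
Since $a^3/r^2\to0$, Stirling's formula gives
$$\pi_r=\Theta\big(r^{-1/2}e^{-a^2/(2r)}\big)=\Theta(e^{-\xi/2}/b^2).$$
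Moreover, $\pi_{r-i}/\pi_r=\prod_{j=0}^{i-1}\frac{r-j}c$. This ratio is at most $e^{-i/(2b)}$. For $i\le2b$, it is at least $(1-2/b)^{2b}=\Omega(1)$. All implied constants here are absolute.

**Part (a).** Whp every vertex with $s_u\ge2r^2$ has at least $r$ wins, and none of the other $O(r^2)$ vertices has a $T_0$-win reversed. Such a vertex $u$ gains $\operatorname{Bin}(n-1-s_u,p)$ further wins. By (2), the probability that some vertex has fewer than $r$ wins is at most
$$o(1)+2\sum_u\ \sum_{s_u<i\le r}\pi_{r-i}\le o(1)+O\Big(b\pi_r\sum_ue^{-s_u/(2b)}\Big)\le o(1)+O(b^2\pi_r)=o(1).$$

**Part (b).** In the Condorcet model, vertex $i$ has at most $i-1+U_i$ wins, where $U_i\sim\operatorname{Bin}(n-i,p)$ counts the upsets it wins. The variables $U_i$ are independent. The probability that $U_i\le r-i$ decreases with $p$, so we may assume $p=p_*(\xi)$. For $i\le b$, this probability is at least
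$$(1-o(1))\sum_{b\le j\le2b}\pi_{r-j}=\Omega(b\pi_r).$$
Hence some vertex has fewer than $r$ wins with probability at least $1-\exp(-\Omega(e^{-\xi/2}))$. This completes the proof of Theorem 2. ∎
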